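\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\newtheorem{re}[thm]{Remark}

\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title[Slope-one tropical morphisms]{Slope-one tropical morphisms to trees\\ and Baker's gonality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker conjectured that a finite graph of genus $g$ has divisorial gonality at most $\lceil g/2\rceil+1$. The bound is known to hold after subdividing the edges, by an amount that grows with the graph. We show that a bounded amount is enough, exactly for a large class of graphs and asymptotically for all. Every upper embeddable graph, in particular every subdivision of a cyclically $4$-edge-connected graph, meets Baker's bound after at most two vertices are inserted in each edge. Every graph has gonality at most $g/2+1+O(g/\log k)$ after at most $k$ vertices are inserted in each edge. The first result rests on a new existence theorem: a metric graph of maximum genus $\gamma$ admits a tropical morphism to a tree of degree at most $g-\gamma+1$ with slope one along the whole graph. We obtain this morphism by degenerating Gabard's maps from bordered Riemann surfaces to the disc.
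\end{abstract}

\maketitle

\subsection*{Introduction}
This article is about the \emph{divisorial gonality} of finite graphs. By Brill--Noether theory, a curve of genus $g$ carries a divisor of positive rank and degree at most $\lceil g/2\rceil+1$. Baker and Norine \cite{bn07} defined divisors and their ranks on a finite graph $G$ by means of chip-firing, and the least degree of a divisor of positive rank is written $\dgon(G)$. The analogue of the Brill--Noether bound is a central open problem of the subject.

\begin{conj}[{Baker \cite[Conjecture 3.10]{bak08}}]\label{conj-baker}
A finite connected graph $G$ of genus $g$ satisfies $\dgon(G)\le\lceil g/2\rceil+1$.
\end{conj}

Atanasov and Ranganathan \cite{ar18} proved this for $g\le5$; see \cite{man26,mp26} for recent accounts. For metric graphs the bound is a theorem of Baker \cite{bak08}. Building on \cite{cd18}, Draisma and Vargas \cite{dv19} reproved it by constructing tropical morphisms to trees, in the hope that such a proof would lead to Conjecture~\ref{conj-baker}, and Vargas \cite{var26} counted these morphisms.

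The difficulty in returning to a finite graph is that the chips of a metric divisor lie in the interior of edges. Van Dobben de Bruyn, Smit and van der Wegen \cite{dsw21} showed that this can really increase the gonality. What the metric theorem gives is that \emph{some} subdivision of $G$ satisfies the bound. The estimates in \cite{bwz18,dsw21} for the number of subdivisions needed are superexponential in the number of edges of $G$.

We replace these estimates by constants. For a graph $H$ and a map $\ell:E(H)\to\ZZ_{>0}$, let $H_\ell$ be the graph in which each edge $e$ is replaced by a path with $\ell(e)$ edges. Let $\gamma(H)$ be the \emph{maximum genus} of $H$, the largest genus of an orientable surface in which $H$ embeds cellularly. It is at most $\lfloor g/2\rfloor$, and $H$ is \emph{upper embeddable} if equality holds. This property depends only on the homeomorphism type of $H$. It holds for all $4$-edge-connected graphs \cite{xuo79} and all cyclically $4$-edge-connected graphs \cite{px79}. Our main result is:

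\begin{thm}\label{thm-main}
Let $H$ be an upper embeddable graph of genus $g$, and let $\ell:E(H)\to\ZZ_{\ge2}$. By changing at most $\lceil g/2\rceil$ values of $\ell$, each by $\pm1$, one obtains $\ell'$ with
\[\dgon(H_{\ell'})\le\lceil g/2\rceil+1.\]
For an arbitrary graph $H$ the same holds with $g-\gamma(H)$ in place of $\lceil g/2\rceil$.
\end{thm}

Applied to $\ell+1$, the theorem says that an upper embeddable $H_\ell$ meets Baker's bound once each path is lengthened by at most two, however long the paths are. For all graphs we obtain the conjectured leading term.

\begin{thm}\label{thm-all}
Let $M\ge1$ and $N=\lcm(1,\dots,M)$. For every graph $H$ of genus $g$ and every $\ell:E(H)\to\ZZ_{>0}$ there is $\ell'$ with $\ell\le\ell'<\ell+3N$ and
\[\dgon(H_{\ell'})\le\lceil g/2\rceil+1+\frac{\lceil g/2\rceil}{M+1}.\]
\end{thm}

Since $N<3^M$ \cite{han72}, inserting at most $k\ge2$ vertices per edge brings the gonality down to $g/2+1+O(g/\log k)$. Theorem~\ref{thm-main} comes from the following statement, which for upper embeddable graphs strengthens the existence theorem of \cite{dv19}.

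\begin{thm}\label{thm-slope}
Let $\Gamma$ be a metric graph of genus $g\ge2$ without monovalent points. There is a tropical morphism of degree at most $g-\gamma(\Gamma)+1$, from a tropical modification of $\Gamma$ to a metric tree, that has slope $1$ everywhere on $\Gamma$.
\end{thm}

We do not prove Conjecture~\ref{conj-baker} itself: in Theorems~\ref{thm-main} and~\ref{thm-all} some lengths have to change.

\subsection*{Proof idea}
Take a tropical morphism from $(H,\ell)$ to a tree, choose a root in the tree, and round every distance to the root down to an integer. An edge of $H$ whose two ends lie on a common path from the root is unharmed. An edge whose ends lie on different branches may acquire an error of one unit. Changing the length of an edge of slope $m$ by one moves its ends by $m$ units, so the error can be absorbed when $m=1$. After rescaling it can be absorbed when $m$ is small. Edges with large $m$ are rare, and each is repaired by one extra chip. This gives Theorem~\ref{thm-all}.

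To avoid extra chips we need slope one. We thicken $H$ to an oriented ribbon surface of maximum genus, with long bands. By a theorem of Gabard \cite{gab06}, which sharpens one of Ahlfors \cite{ahl50}, this surface maps holomorphically onto the upper half-plane with degree at most $g-\gamma(H)+1$. On a long band such a map is close to $x\mapsto x^m$, and this power preserves the upper half-plane only if $m=1$.

The link between ribbon graphs and degenerating real curves is familiar from patchworking; see \cite{bbr17}. The use of maximum genus and of Gabard's theorem for the gonality of graphs appears to be new.

\subsection*{Organization of article}
Section~\ref{sec-background} fixes the terminology. Section~\ref{sec-morphisms} extracts from a tropical morphism the linear inequalities that we later round. Section~\ref{sec-examples} contains two examples, the first of which shows the rounding in the smallest interesting case. Section~\ref{sec-rounding} carries out the rounding and derives Theorems~\ref{thm-main} and~\ref{thm-all}. The morphisms of Theorem~\ref{thm-slope} are constructed in Section~\ref{sec-constructions}.

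\section{Background}\label{sec-background}

\subsection{Graphs and divisors}
Graphs are finite and connected. They may have parallel edges, and they have no loops except in Section~\ref{sec-constructions}. The \emph{genus} of $G$ is $|E(G)|-|V(G)|+1$. Each edge is given an arbitrary direction, and $e=uv$ means that $e$ runs from $u$ to $v$.

A \emph{divisor} is an integer combination of vertices. The divisor of a function $F:V(G)\to\ZZ$ has coefficient $\sum(F(x)-F(y))$ at $x$, where the sum runs over the edges joining $x$ to a vertex $y$. We denote it by $\dv F$. A divisor $D$ \emph{reaches} $x$ if $D+\dv F-x$ is effective for some $F$. It has positive rank if it reaches every vertex. We use the following consequence of Luo's theorem on rank-determining sets.

\begin{lm}[{\cite[Theorem 1.6]{luo11}; in this form \cite[Section 2]{dsw21}}]\label{lm-luo}
A divisor on $H_\ell$ that reaches every vertex of $H$ has positive rank.
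\end{lm}

\subsection{Maximum genus}
Choose a cyclic order of the half-edges at each vertex of $H$. Replace the vertices by oriented discs, and the edges by bands attached in these cyclic orders so that the orientations match. The result is a compact oriented \emph{ribbon surface}. If it has genus $p$ and $r$ boundary circles, then comparing Euler characteristics gives
\begin{equation}\label{eq-euler}
g=2p+r-1.
\end{equation}
The maximum genus $\gamma(H)$ is the largest $p$ that occurs. It is a homeomorphism invariant, so it is also defined for metric graphs.

\begin{re}\label{re-reduction}
Deleting a monovalent vertex changes neither the genus, nor the maximum genus, nor the gonality. If $g\le1$, then $\gamma=0$, and $\dgon\le g+1$ by Riemann--Roch \cite{bn07}. So for Theorems~\ref{thm-main} and~\ref{thm-all} we may assume that $g\ge2$ and that $H$ has no monovalent vertices.
\end{re}

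\subsection{Metric graphs}
We write $\Gamma=(H,\ell)$ for the metric graph in which $e=uv$ is the interval $[0,\ell(e)]$, with $u$ at $0$. If $f$ is a piecewise linear function on $\Gamma$ with integer slopes, then the coefficient of $\dv f$ at a point is minus the sum of the outgoing slopes of $f$ there. This agrees with the sign convention for finite graphs.

Let $\Gamma$ have no monovalent points. A \emph{tropical modification} $\Gamma'$ of $\Gamma$ is obtained by attaching finitely many metric trees. It comes with a retraction $\tau:\Gamma'\to\Gamma$ that collapses these trees.

\subsection{Notation}
The letters $u,v,w$ denote vertices of $H$. The letter $T$ denotes a metric tree, $t$ a point of $T$, and $[t,t']$ the path between two points of $T$. The \emph{moment} of a divisor $\sum_i c_ix_i$ on an interval $[0,L]$ is the number $\sum_i c_ix_i$.

\section{Tropical morphisms}\label{sec-morphisms}

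\subsection{Morphisms to trees}
We use the notion of \cite{cd18,dv19}.

\begin{de}[tropical morphism]
A \emph{tropical morphism} $\varphi:\Gamma'\to T$ is a continuous piecewise linear map with positive integer slopes that satisfies two conditions at every point $x$.
\begin{enumerate}
\item[(a)] Balancing: the sum of the slopes along the directions at $x$ that lie over a given direction at $\varphi(x)$ does not depend on that direction. Call this sum $m(x)$.
\item[(b)] Riemann--Hurwitz: $\val x-2\ge m(x)\,(\val\varphi(x)-2)$.
\end{enumerate}
The divisors $\varphi^*t=\sum_{\varphi(x)=t}m(x)\,x$ all have the same degree, the \emph{degree} of $\varphi$.
\end{de}

\begin{thm}[Draisma--Vargas \cite{dv19}]\label{thm-dv}
Every metric graph of genus $g$ has a tropical modification that admits a tropical morphism of degree at most $\lceil g/2\rceil+1$ to a metric tree.
\end{thm}

\subsection{Fibres}\label{sub-fibres}
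For the rest of this section let $\Gamma=(H,\ell)$, and let $\varphi:\Gamma'\to T$ be a tropical morphism of degree $d$ from a modification of $\Gamma$. Choose a \emph{root} $o\in T$ that is the image of a vertex of $H$. For $t\in T$ and $x\in\Gamma$ put
\[D_t=\tau_*\varphi^*t,\qquad h(x)=\text{length of }[o,\varphi(x)],\qquad f_t(x)=\text{length of }[o,\varphi(x)]\cap[o,t].\]
The divisor $D_t$ is effective of degree $d$, and $D_{\varphi(x)}$ contains $x$.

\begin{lm}[fibres are equivalent]\label{lm-fibres}
We have $D_t=D_o+\dv f_t$ for every $t\in T$.
\end{lm}

\begin{proof}
Let $k_t(s)$ be the length of $[o,s]\cap[o,t]$. This function on $T$ has slope $1$ along $[o,t]$ and is locally constant elsewhere, so $\dv k_t=t-o$. Balancing gives $\dv(k_t\circ\varphi)=\varphi^*t-\varphi^*o$. On each attached tree the outgoing slopes of a piecewise linear function, summed over all points, add up to zero. Hence $\tau_*\dv(k_t\circ\varphi)$ is the divisor of the restriction of $k_t\circ\varphi$ to $\Gamma$, which is $f_t$.
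\end{proof}

For an edge $e=uv$ let $n_e$ and $\mu_e$ be the degree and the moment of the restriction of $D_o$ to the \emph{open} interval $(0,\ell(e))$. Since $D_o$ contains a vertex,
\begin{equation}\label{eq-sum}
\sum_e n_e\le d-1.
\end{equation}
Let $\alpha_{e,t}$ and $\beta_{e,t}$ be the slopes of $f_t$ at the ends $u$ and $v$ of $e$, both measured in the direction from $u$ to $v$. At a vertex $w$, Lemma~\ref{lm-fibres} reads
\begin{equation}\label{eq-vertex}
D_t(w)=D_o(w)-\sum_{e\text{ starts at }w}\alpha_{e,t}+\sum_{e\text{ ends at }w}\beta_{e,t}.
\end{equation}

\begin{lm}[edge inequalities]\label{lm-edge}
For every edge $e=uv$ and every $t\in T$,
\[\beta_{e,t}\,\ell(e)\ \le\ f_t(v)-f_t(u)+\mu_e\ \le\ (\alpha_{e,t}+n_e)\,\ell(e).\]
\end{lm}

\begin{proof}
Drop the subscripts. At an interior point $x$ of $e$ the coefficient of $\dv f$ is $f'(x^-)-f'(x^+)$. So on the open interval $\dv f$ has degree $\alpha-\beta$, and summation by parts shows that it has moment $f(v)-f(u)-\beta\ell(e)$. Thus the restriction of $D_t$ has degree $n+\alpha-\beta$ and moment $\mu+f(v)-f(u)-\beta\ell(e)$. As $D_t$ is effective, this moment lies between $0$ and $(n+\alpha-\beta)\ell(e)$.
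\end{proof}

\subsection{Turning edges}
For $e=uv$ let $h_e$ be the length of $[o,\varphi(u)]\cap[o,\varphi(v)]$. If $\varphi$ moves towards the root as we leave $u$ along $e$, let $m_{e,u}$ be its slope there. Otherwise let $m_{e,u}=0$. Define $m_{e,v}$ in the same way at $v$.

\begin{lm}[ends of an edge]\label{lm-ends}
Let $e=uv$ and $t\in T$. One of the following holds:
\begin{enumerate}
\item[(a)] $f_t(u)=f_t(v)\le h_e$;
\item[(b)] $f_t(u)=h_e<f_t(v)\le h(v)$;
\item[(c)] $f_t(v)=h_e<f_t(u)\le h(u)$.
\end{enumerate}
Moreover $\alpha_{e,t}\ge-m_{e,u}$, with equality if $t=\varphi(u)$, and $\alpha_{e,t}=0$ if $f_t(u)<h(u)$. Likewise $\beta_{e,t}\le m_{e,v}$, with equality if $t=\varphi(v)$, and $\beta_{e,t}=0$ if $f_t(v)<h(v)$.
\end{lm}

\begin{proof}
Beyond the point where $[o,\varphi(u)]$ and $[o,\varphi(v)]$ separate, the path $[o,t]$ follows at most one of them. This gives the three cases.

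If $f_t(u)<h(u)$, then $\varphi(u)\notin[o,t]$, so $k_t$ is constant near $\varphi(u)$. If $\varphi(u)\in[o,t]$, then $k_t$ decreases at rate $1$ in the direction of the root and does not decrease in any other direction. For $t=\varphi(u)$ it is constant in the other directions. This proves the claims on $\alpha_{e,t}$. Those on $\beta_{e,t}$ follow by symmetry, since the outgoing slope at $v$ is $-\beta_{e,t}$.
\end{proof}

\begin{de}
The edge $e=uv$ is \emph{turning} if $h(u)>h_e$ and $h(v)>h_e$.
\end{de}

\begin{lm}[turning edges]\label{lm-turning}
Let $e=uv$ be turning, and put $a=h(u)-h_e$ and $a'=h(v)-h_e$. Then $n_e\ge1$, both $m_{e,u}$ and $m_{e,v}$ are at most $n_e$, and
\[(m_{e,u}+m_{e,v}-n_e)\,\ell(e)\ \le\ a+a'\ \le\ n_e\,\ell(e).\]
\end{lm}

\begin{proof}
Apply Lemmas~\ref{lm-edge} and~\ref{lm-ends} to $t=\varphi(v)$ and to $t=\varphi(u)$. We get
\[m_{e,v}\,\ell(e)\le\mu_e+a'\le n_e\,\ell(e),\qquad 0\le\mu_e-a\le(n_e-m_{e,u})\,\ell(e).\]
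These show that $m_{e,u},m_{e,v}\le n_e$. Subtracting the second from the first gives the bounds on $a+a'$. Finally $n_e\ge1$ because $a+a'>0$.
\end{proof}

\section{Examples}\label{sec-examples}

\begin{ex}[three loops on a loop]\label{ex-loops}
Let $H$ have vertices $u_i,v_i$ for $i\in\ZZ/3\ZZ$, two parallel edges between $u_i$ and $v_i$, and an edge $e_i$ from $v_{i+1}$ to $u_{i+2}$. Its genus is $4$. Suppose that the lengths $y_i$ of the $e_i$ satisfy the strict triangle inequalities. The first case of the example in \cite[Section 4]{dv19} is then a morphism of degree $3$ and slope $1$. The tree has a centre joined to points $t_1,t_2,t_3$ by legs of lengths $z_1,z_2,z_3$, where $y_i=z_{i+1}+z_{i+2}$. Both $u_i$ and $v_i$ map to $t_i$, and the parallel edges fold over leaves attached at $t_i$.

Take $y=(3,3,3)$, so that $z_i=3/2$, and let $o=t_3$. Then $D_o$ is the sum of $u_3$, $v_3$ and the midpoint of $e_3$, and that midpoint is not a vertex of the subdivided graph. The only turning edge is $e_3$. Rounding distances to $o$ down moves the centre from height $3/2$ to height $1$ and leaves $t_1,t_2$ at height $3$. The edges $e_1,e_2$ keep their lengths, while $e_3$ now needs length $4$. For $y=(3,3,4)$ the sum of $u_3$, $v_3$ and the midpoint of $e_3$ is a divisor of positive rank on the finite graph.

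No morphism of this combinatorial type has integer $z_i$ when $y=(3,3,3)$, because $y_1+y_2+y_3=2(z_1+z_2+z_3)$.
\end{ex}

\begin{ex}[sharpness]\label{ex-sharp}
Let $\Gamma$ be a tree with $g\ge2$ leaves and a loop attached at each leaf. Then $\gamma(\Gamma)=0$. We claim that a tropical morphism with slope $1$ on $\Gamma$ has degree $d\ge g+1$, so that Theorem~\ref{thm-slope} is sharp for $\Gamma$.

Cut $\Gamma'$ at a general point $x$ of a bridge of $\Gamma$. The point $\varphi(x)$ cuts $T$ into two halves. To each of the two pieces of $\Gamma'$ attach, at $x$, a copy of the half of $T$ that it does not cover near $x$. Since the slope at $x$ is $1$, we obtain two balanced maps whose degrees add up to $d+1$. After cutting off all the loops in this way we have $g+1$ balanced maps of total degree $d+g$. A source that contains a cycle needs degree at least $2$. Hence $d+g\ge2g+1$.
\end{ex}

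\section{Rounding}\label{sec-rounding}

\subsection{Integer certificates}
We first show that integer solutions of the inequalities of Section~\ref{sec-morphisms} yield divisors of positive rank on a finite graph.

\begin{lm}[certificate]\label{lm-certificate}
Let $\ell':E(H)\to\ZZ_{>0}$. Let integers $c_x$ be given for the vertices of $H$, and integers $n'_e,X_e$ for the edges. Suppose that for each vertex $w$ there are a function $F:V(H)\to\ZZ$ and integers $\alpha_e,\beta_e$ such that
\begin{equation}\label{eq-star}\tag{$\star$}
\beta_e\,\ell'(e)\ \le\ F(v)-F(u)+X_e\ \le\ (\alpha_e+n'_e)\,\ell'(e)
\end{equation}
for every edge $e=uv$, and such that the divisor
\[C=\sum_xc_x\,x+\sum_{e=uv}(\beta_e\,v-\alpha_e\,u)\]
is effective and contains $w$. Then $\dgon(H_{\ell'})\le\sum_xc_x+\sum_en'_e$.
\end{lm}

\begin{proof}
Identify the vertices of the path $P_e$ that replaces $e=uv$ with $0,1,\dots,\ell'(e)$. A divisor of degree $0$ on $P_e$ is the divisor, computed on $P_e$, of an integer function that is unique up to a constant. The value of this function at $v$ minus its value at $u$ is the moment of the divisor. Indeed, both statements are clear for the difference of two consecutive vertices, and they are additive.

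Choose a divisor $Z_e$ on $P_e$, not necessarily effective, of degree $n'_e$ and moment $X_e$. Let $D=\sum_xc_x\,x+\sum_eZ_e$. Fix $w$, and let $F,\alpha_e,\beta_e$ be the corresponding data. By \eqref{eq-star} there is an effective divisor $Z'_e$ on $P_e$ of degree $n'_e+\alpha_e-\beta_e$ and moment $F(v)-F(u)+X_e-\beta_e\ell'(e)$. The divisor
\[Z'_e-Z_e+\beta_e\,v-\alpha_e\,u\]
has degree $0$ and moment $F(v)-F(u)$. So $F$ extends over $P_e$ to an integer function that has this divisor on $P_e$. Doing so for all $e$ gives $D+\dv F=C+\sum_eZ'_e$, which is effective and contains $w$. Thus $D$ reaches every vertex of $H$, and Lemma~\ref{lm-luo} applies.
\end{proof}

\subsection{Rounding a tropical morphism}

\begin{prop}[rounding]\label{prop-rounding}
Let $M\ge1$ and $N=\lcm(1,\dots,M)$. Let the values of $\ell$ be multiples of $N$ that are at least $2N$. Let $\varphi$ be a tropical morphism of degree $d$ from a modification of $\Gamma=(H,\ell)$ to a tree. Then there is $\ell':E(H)\to\ZZ_{>0}$ that differs from $\ell$ on at most $d-1$ edges, and on these by at most $N$, such that
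\[\dgon(H_{\ell'})\le d+\frac{d-1}{M+1}.\]
If all slopes of $\varphi$ on $\Gamma$ are at most $(M+1)/2$, then $\dgon(H_{\ell'})\le d$.
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{sec-morphisms}. Put $\rho(x)=N\lfloor x/N\rfloor$. This function is nondecreasing and commutes with translation by $N$. Therefore:
\begin{equation}\label{eq-rho}
\text{if $i,j\in N\ZZ$ and $i\le x-x'\le j$, then $i\le\rho(x)-\rho(x')\le j$.}
\end{equation}

We apply Lemma~\ref{lm-certificate} with $c_x=D_o(x)$. For the vertex $w$ we take $t=\varphi(w)$ and use
\[F=\rho\circ f_t,\qquad\alpha_e=\alpha_{e,t},\qquad\beta_e=\beta_{e,t}.\]
By \eqref{eq-vertex} the divisor $C$ is the part of $D_t$ supported on the vertices, so it is effective and contains $w$. It remains to choose $\ell'(e)$, $n'_e$ and $X_e$ so that \eqref{eq-star} holds for all $t$. This can be done for each edge $e=uv$ separately. We drop $e$ from the notation for $\ell,\ell',n,n',\mu,X,m_u,m_v$, and we write
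\[Y_t=\rho(f_t(v))-\rho(f_t(u))+X.\]

\smallskip
\emph{Step 1: edges that are not turning.} We take $\ell'=\ell$ and $n'=n$.

Suppose that $h(u)=h_e$, so that case (c) of Lemma~\ref{lm-ends} does not occur. Put $X=\rho(h_e)-\rho(h_e-\mu)$. Let $s=h_e$ in case (a) and $s=f_t(v)$ in case (b). Then
\[f_t(v)-f_t(u)+\mu=s-(h_e-\mu),\qquad Y_t=\rho(s)-\rho(h_e-\mu).\]
The bounds in Lemma~\ref{lm-edge} are multiples of $N$, so \eqref{eq-rho} gives \eqref{eq-star}.

Otherwise $h(v)=h_e$, and case (b) does not occur. Put $X=\rho(h_e+\mu)-\rho(h_e)$. Let $s=h_e$ in case (a) and $s=f_t(u)$ in case (c). The two quantities are now $(h_e+\mu)-s$ and $\rho(h_e+\mu)-\rho(s)$, and we conclude in the same way.

\smallskip
\emph{Step 2: a criterion for turning edges.} Let $e$ be turning, and put
\[A=\rho(h(u))-\rho(h_e),\qquad A'=\rho(h(v))-\rho(h_e).\]
We claim that a suitable $X$ exists whenever $n'\ge n$ and
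\begin{equation}\label{eq-criterion}
(m_u+m_v-n')\,\ell'\ \le\ A+A'\ \le\ n'\ell'.
\end{equation}
Take $X=\max(A,\ m_v\ell'-A')$. By Lemma~\ref{lm-turning} we have $m_u,m_v\le n'$. Together with \eqref{eq-criterion} this gives
\[0\le X-A\le(n'-m_u)\,\ell',\qquad m_v\,\ell'\le X+A'\le n'\ell'.\]
By Lemma~\ref{lm-ends} every $Y_t$ lies between $X-A$ and $X+A'$, and hence between $0$ and $n'\ell'$.

Consider the left inequality of \eqref{eq-star}. If $f_t(v)<h(v)$, then $\beta_{e,t}=0$ and the inequality holds. If $f_t(v)=h(v)$, then we are in case (b), and $Y_t=X+A'\ge m_v\ell'\ge\beta_{e,t}\ell'$.

Consider the right inequality. If $f_t(u)<h(u)$, then $\alpha_{e,t}=0$ and the inequality holds. If $f_t(u)=h(u)$, then we are in case (c), and $Y_t=X-A\le(n'-m_u)\ell'\le(n'+\alpha_{e,t})\ell'$. This proves the claim.

\smallskip
\emph{Step 3: meeting the criterion.} Put $S=A+A'$ and $p=m_u+m_v-n$. By Lemma~\ref{lm-turning} we have $n\ge1$, $p\le n$ and $p\ell\le a+a'\le n\ell$. The number $S$ is a nonnegative multiple of $N$, and $|S-(a+a')|<2N$. Hence
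\[p\ell-N\ \le\ S\ \le\ n\ell+N.\]
If $p\ell\le S\le n\ell$, then $n'=n$ and $\ell'=\ell$ satisfy \eqref{eq-criterion}. Otherwise $S=n\ell+N$ or $S=p\ell-N$, and there are three cases.
\begin{itemize}
\item Case $p\le0$. Take $n'=n$ and $\ell'=\ell+N$. Then $p\ell'\le0\le S\le n\ell'$.
\item Case $p\ge1$ and $n\le M$. Both $n$ and $p$ divide $N$. Take $n'=n$. If $S=n\ell+N$, take $\ell'=\ell+N/n$, so that $S=n\ell'$. If $S=p\ell-N$, take $\ell'=\ell-N/p$, so that $S=p\ell'$. Since $p\le n$, either choice satisfies \eqref{eq-criterion}.
\item Case $p\ge1$ and $n>M$. Take $n'=n+1$ and $\ell'=\ell$. Then \eqref{eq-criterion} holds because $N\le\ell$.
\end{itemize}
In all cases $\ell'\ge\ell-N>0$.

\smallskip
\emph{Step 4: counting.} The length changes only on edges with $n_e\ge1$, and by \eqref{eq-sum} there are at most $d-1$ of these. We have $\sum_xc_x+\sum_en_e=d$, and $n'_e$ exceeds $n_e$ only in the last case of Step~3. There $n_e\ge M+1$, so by \eqref{eq-sum} that case occurs at most $(d-1)/(M+1)$ times. It also requires $m_u+m_v\ge n+1\ge M+2$, so it does not occur if all slopes on $\Gamma$ are at most $(M+1)/2$.
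\end{proof}

\subsection{Proof of main results}
By Remark~\ref{re-reduction} we assume that $g\ge2$ and that $H$ has no monovalent vertices.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-slope} gives a tropical morphism of degree $d\le g-\gamma(H)+1$ with slope $1$ on $(H,\ell)$. Apply Proposition~\ref{prop-rounding} with $M=N=1$. It changes at most $g-\gamma(H)$ lengths, each by $1$, and yields $\dgon(H_{\ell'})\le g-\gamma(H)+1$. If $H$ is upper embeddable, then $g-\gamma(H)=\lceil g/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Let $\ell_0(e)$ be the multiple of $N$ with $\ell(e)+N\le\ell_0(e)<\ell(e)+2N$. Then $\ell_0(e)\ge2N$. Apply Theorem~\ref{thm-dv} to $(H,\ell_0)$, and then Proposition~\ref{prop-rounding}. The resulting $\ell'$ satisfies $|\ell'-\ell_0|\le N$, so $\ell\le\ell'<\ell+3N$.
\end{proof}

\section{Constructions}\label{sec-constructions}
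It remains to prove Theorem~\ref{thm-slope}. Write $\Gamma=(H,\ell)$, where now every vertex of $H$ has valency at least $3$, loops are allowed, and the lengths are positive real numbers. Fix cyclic orders at the vertices whose ribbon surface $S$ has genus $\gamma=\gamma(H)$, and let $r$ be its number of boundary circles. By \eqref{eq-euler},
\[d:=\gamma+r=g-\gamma+1.\]

\subsection{A real curve and its smoothings}

\begin{cons}\label{cons-curve}
For each vertex $v$ take a copy of $\PP^1$ over $\RR$. On it choose one real point for each half-edge at $v$, so that these points appear in the given cyclic order along the boundary of the upper half-plane. For each edge, glue the two points that correspond to its half-edges. The result is a stable curve $X_0$ over $\RR$, of genus $g$ and with dual graph $H$. Its nodes and their branches are all real.
\end{cons}

We use the deformation theory of stable curves \cite[Section 1]{dm69}. An \'etale neighbourhood of $X_0$ in the Hilbert scheme of tricanonically embedded curves provides the following data over $\RR$:
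\begin{itemize}
\item a smooth affine variety $B$ with a point $b_0\in B(\RR)$;
\item a family $\mathcal X\subset B\times\PP^{5g-6}$ of tricanonically embedded stable curves $X_b$, with $X_{b_0}=X_0$;
\item functions $s_e$ on $B$, for $e\in E(H)$, that are part of a system of local coordinates at $b_0$, such that \'etale locally at the node $e$ the family has the equation $xy=-s_e$.
\end{itemize}
After changing the signs of $x$, $y$ and $s_e$ we may assume that, near the node, the upper half-planes of the two branches are given by $\im x>0$ and $\im y>0$.

\subsection{Gabard's theorem}

\begin{thm}[Gabard \cite{gab06}]\label{thm-gabard}
A compact bordered Riemann surface of genus $p$ with $r\ge1$ boundary circles admits a nonconstant holomorphic map to the closed disc that sends boundary to boundary and has degree at most $p+r$.
\end{thm}

\begin{lm}[real fibres]\label{lm-real}
There is $\varepsilon>0$ such that the following holds for every $b\in B(\RR)$ with $\|b-b_0\|<\varepsilon$ and all $s_e(b)>0$. The curve $X_b$ is smooth, and there are linear forms $L_0,L_1$ with real coefficients such that, on $X_b(\CC)\setminus\{L_0=0\}$, the function $L_1/L_0$
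\begin{enumerate}
\item[(a)] is nonconstant,
\item[(b)] takes each value at most $d$ times, and
\item[(c)] takes real values only at real points.
\end{enumerate}
\end{lm}

\begin{proof}
For $b$ close to $b_0$, the surface $X_b(\CC)$ arises from $X_0(\CC)$ by replacing a neighbourhood of each node by the annulus $xy=-s_e(b)$, compatibly with complex conjugation. Since $s_e(b)>0$, on this annulus $\im x>0$ holds if and only if $\im y>0$. So the upper half-planes of the components are joined to each other by bands, one for each edge, in the prescribed cyclic orders. They form a bordered Riemann surface $X_b^+$ homeomorphic to $S$. Its boundary is $X_b(\RR)$, and $X_b(\CC)$ is the union of $X_b^+$ and its conjugate.

By Theorem~\ref{thm-gabard} there is a map of degree at most $d$ from $X_b^+$ to the closed upper half-plane in $\PP^1(\CC)$. It sends the interior to the interior. By Schwarz reflection it extends to a real morphism $\psi:X_b\to\PP^1$ of the same degree, with $\psi^{-1}(\PP^1(\RR))=X_b(\RR)$.

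Let $P$ be the divisor of poles of $\psi$. It is defined over $\RR$ and has degree at most $d\le g+1$. The line bundle $\mathcal O(1)(-P)$ has degree at least $5g-7\ge g$, so it has a nonzero real section. As the embedding is given by a complete linear system, this section is a real linear form $L_0$, and $L_1=\psi L_0$ is a real linear form too.
\end{proof}

\subsection{Passing to a valued field}
Let $R=\RR((q^{\RR}))$ be the field of real Hahn series, ordered so that $q$ is a positive infinitesimal. It is real closed. The field $K=R(i)=\CC((q^\RR))$ is algebraically closed and complete for the $q$-adic absolute value. Let $\sigma$ denote conjugation on $K$. We call a point \emph{real} if it is fixed by $\sigma$.

Since the $s_e$ are part of a system of local coordinates, Hensel's lemma gives a point $b\in B(R)$ that reduces to $b_0$ and satisfies $s_e(b)=q^{\ell(e)}$ for all $e$. Put $X=X_b$.

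For fixed $\varepsilon$, Lemma~\ref{lm-real} is a first-order statement about the ordered field $\RR$, with real parameters. By the Tarski--Seidenberg transfer principle \cite[Section 5.2]{bcr98} it holds with $R$ and $K$ in place of $\RR$ and $\CC$. Our point $b$ is infinitesimally close to $b_0$ and has all $s_e(b)>0$. Thus $X$ is smooth, and we obtain a nonconstant morphism
\[\psi=L_1/L_0:X\to\PP^1\]
defined over $R$. By (b) its degree is at most $d$, since in characteristic zero a general fibre is reduced. By (c), all but finitely many points of $\PP^1(R)$ have only real preimages.

The stable model of $X_K$ has special fibre $X_0$, and the node $e$ has the equation $xy=-q^{\ell(e)}$. So the minimal skeleton of the Berkovich curve $X_K^{\mathrm{an}}$ is $\Gamma$. The points that reduce to the node $e$ form the open annulus $|q|^{\ell(e)}<|x|<1$, and its coordinate $x$ commutes with $\sigma$.

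We use the following result of Amini, Baker, Brugall\'e and Rabinoff \cite[Theorem A and Section 4]{abbr15}. For a finite morphism $\psi:X_K\to\PP^1_K$ there is a skeleton $T$ of $\PP^{1,\mathrm{an}}$ whose preimage $\Gamma'$ is a skeleton of $X_K^{\mathrm{an}}$. The restriction $\varphi:\Gamma'\to T$ is balanced, has positive integer slopes, and has degree $\deg\psi$. For suitable vertex sets, the open annulus over an edge of $\Gamma'$ maps onto the open annulus over an edge of $T$, with degree equal to the slope of $\varphi$ on that edge.

The graph $\Gamma'$ contains $\Gamma$ and retracts onto it, so it is a tropical modification of $\Gamma$. All residue curves are rational and the residue field is $\CC$. So the Riemann--Hurwitz formula for the maps between the residue curves gives the Riemann--Hurwitz condition for $\varphi$. Hence $\varphi$ is a tropical morphism of degree at most $d$, and the next lemma completes the proof of Theorem~\ref{thm-slope}.

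\subsection{The slopes}

\begin{lm}[slope one]
The map $\varphi$ has slope $1$ on every edge of $\Gamma'$ that is contained in $\Gamma$.
\end{lm}

\begin{proof}
Such an edge lies in an edge $e$ of $H$. It corresponds to a subannulus $U=\{r_1<|x|<r_2\}$ of the annulus of $e$. Let $m$ be the slope, so that $\psi$ maps $U$ with degree $m$ onto an open annulus $U'\subset\PP^{1,\mathrm{an}}$.

The involution $\sigma$ preserves $U$, fixes its skeleton pointwise, and commutes with $\psi$. Hence it preserves $U'$ and each of the two closed discs that form the complement of $U'$. Each disc contains a real point. Indeed, either it contains $\infty$, or together with a point $z$ it contains $\sigma(z)$ and therefore $(z+\sigma(z))/2$, since $|2|=1$.

After composing $\psi$ with a real M\"obius transformation we may assume that one disc contains $0$ and the other contains $\infty$. Then $\psi$ is a unit on $U$. By the description of units on an annulus \cite[Section 2]{bpr13}, and after exchanging $0$ and $\infty$ if necessary,
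\[\psi=c\,x^m\,(1+\eta(x)),\qquad |\eta|<1\text{ on }U.\]
The Laurent coefficients of $\psi$ are fixed by $\sigma$, so $c\in R$.

Choose $x_0\in R$ with $r_1<|x_0|<r_2$. Choose a negative number $\lambda\in\RR$ such that $\lambda c\,x_0^m$ has only real preimages under $\psi$; this excludes only finitely many $\lambda$. Substituting $x=x_0\zeta$ with $|\zeta|=1$, the equation $\psi=\lambda c\,x_0^m$ becomes
\[\zeta^m\,(1+\eta(x_0\zeta))=\lambda.\]
Its reduction $\zeta^m=\lambda$ has $m$ simple roots in $\CC$, and by Hensel's lemma each of them lifts to a solution. Every solution is a real point, so all complex $m$-th roots of $\lambda$ are real. As $\lambda<0$, this forces $m=1$.
\end{proof}

\subsection*{Conclusion}
For upper embeddable graphs, what separates Theorem~\ref{thm-main} from Conjecture~\ref{conj-baker} is a change of one unit in at most $\lceil g/2\rceil$ lengths. Example~\ref{ex-loops} and the graphs of \cite{dsw21} show that a given metric solution need not be integral, so removing this change calls for a way to choose among the solutions.

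For the remaining graphs, Example~\ref{ex-sharp} shows that slopes larger than one cannot be avoided in degree $\lceil g/2\rceil+1$. If the morphisms of Theorem~\ref{thm-dv} can always be chosen with slopes bounded by an absolute constant, then Proposition~\ref{prop-rounding} gives Baker's exact bound for every graph after a bounded change of lengths. We do not know whether they can.

\end{document}
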